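# An exactly solved packing problem for curved triangles: optimality of a three-particle basis

Claude

*Autonomous unpublished manuscript*

## Abstract

Convex curved triangles form a family of hard particles that joins the equilateral triangle ($k=0$) to the circular disk ($k=1$). At high curvature, their densest known packing has been the structure with a four-particle basis found by Atkinson, Jiao and Torquato. We construct a packing with a three-particle basis and give its density in closed form. It exceeds every density those authors list for $k\ge 1/2$, and for the Reuleaux triangle it reaches $\phi\approx0.92957$. We then prove that there is a $k_0<1$ such that, for $k_0<k<1$, no packing of congruent copies is denser, whatever the positions and orientations of the particles. In this range the new structure is the only densest periodic packing, and it has no point of inversion. The proof uses no computer assistance.

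## I. Introduction

How the shape of a hard particle determines its densest packing is a basic question in discrete geometry and in the physics of crystals and monolayers. In the plane, the answer is known for centrally symmetric convex particles, for which a lattice packing is always optimal [2,3].

Much less is known without central symmetry. Kuperberg and Kuperberg [4] showed how to find the best double-lattice packing of a convex particle. Kallus and Kusner [5] proved local optimality of such packings for general convex polygons, apart from exceptional cases. Hales and Kusner [6] gave a computer-assisted proof that a double lattice is globally optimal for the regular pentagon.

Atkinson, Jiao and Torquato [1] found that sufficiently round curved triangles behave differently. Their stochastic searches, with two-, four- and eight-particle bases, produced a centrally symmetric four-particle structure that beats the best double lattice. They proposed it as the densest packing, and their densities were later used as the maximal ones in a study of kinetic frustration [7]. For the Reuleaux triangle, which belongs to this family, Resnikoff [8] described a packing of density $0.92288\ldots$ and conjectured that it is optimal.

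In the present work, we give a denser packing with three particles per cell, a basis size that was not used for this shape in Ref. [1]. We also prove that it is optimal among all packings for an interval of curvatures.

The proof has several antecedents. Bounding the areas of Delaunay triangles is a standard approach [6,9], as is adding local terms that cancel in the total [6,10]. Near the disk, the particle orientations behave like the spins of the triangular Ising antiferromagnet [11]. Shokef and Lubensky [12] used this analogy for buckled layers of spheres, where lattice distortions select zigzag stripes. Here the particles can also rotate, and a different state is selected.

Section II fixes the terminology, and Sec. III describes the triangulation that we use. Section IV introduces the particles and their nonoverlap conditions. Section V contains the construction and the proof of optimality, and Sec. VI discusses what remains open. An expansion needed in the proof is derived in the Appendix.

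## II. Definitions

We identify the plane with $\mathbb C$ and write $\omega=e^{2\pi\mathrm i/3}$. A *packing* is a family of congruent particles with disjoint interiors. Its *density* $\phi$ is the upper limit, as $R\to\infty$, of the covered fraction of a square of side $R$ centered at the origin.

A packing is *periodic with an $N$-particle basis* if it is invariant under a lattice $\Lambda$ and has $N$ particles per fundamental cell $F$. In that case
$$
\phi=\frac{Na_1}{\operatorname{Area}(F)},\tag{1}
$$
where $a_1$ is the area of one particle.

Any upper bound for periodic packings holds for all packings. Indeed, the particles lying inside a square of side $R$ can be repeated periodically, and this changes the covered fraction by $O(1/R)$. For a periodic packing, all sums and counts below run over one representative of each class modulo $\Lambda$.

## III. Delaunay Decomposition Scheme

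Consider a $\Lambda$-periodic set with $N$ points per cell and mutual distances at least $0.995$. As long as some point of the plane is at distance at least $0.99$ from the current set, add it together with its $\Lambda$-translates. The process stops after $M$ steps. We call the added points *auxiliary*, and we take a $\Lambda$-periodic Delaunay triangulation of the enlarged set.

**Lemma 1.** There are $2(N+M)$ triangles. Each has area at least $(\sqrt3/4)(0.99)^2$, and each vertex lies on at most 11 of them. In a triangle with no auxiliary vertex, the largest angle is at most $2\pi/3-\kappa_0$, where $\kappa_0>0$ is an absolute constant.

*Proof.* The count follows by summing angles. Every side has length at least $0.99$. Every circumradius is less than $0.99$, since otherwise the circumcenter could be added.

By the law of sines, every angle exceeds $\pi/6$. This bounds the degree by 11 and places the largest angle in $[\pi/3,2\pi/3)$, which gives the area bound. If there is no auxiliary vertex, every angle is at least $\arcsin(0.995/1.98)>\pi/6$. ∎

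## IV. Curved Triangles

### A. Particle shape

A convex curved triangle is obtained from an equilateral triangle of circumradius $r_0$ by replacing its sides with outward circular arcs of radius $r$. Following Ref. [1], we put $k=r_0/r$. The Reuleaux triangle has $k=1/\sqrt3$.

We choose units in which $r=1/2$. The particle is then the intersection $K$ of the three disks of unit diameter centered at $-c$, $-c\omega$ and $-c\omega^2$, where
$$
c=\tfrac14\left(\sqrt{4-3k^2}-k\right)\in(0,\tfrac12).\tag{2}
$$
Near the disk, $1-k=c+O(c^2)$. The inradius is $1/2-c$ and the circumradius is $k/2$. The directions $1,\omega,\omega^2$, which point to the midpoints of the arcs, will be called the *axes* of $K$.

Each arc subtends an angle $2\psi_0$ at its own center, where
$$
\psi_0=\arcsin(\sqrt3k/2)=\pi/3-\arcsin(\sqrt3c).
$$
One third of $K$ is a sector of area $\psi_0/4$ with two triangles removed, each having sides $c$ and $k/2$ at an angle $2\pi/3$. Therefore
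$$
a_1=\tfrac34\left(\psi_0-\sqrt3\,kc\right).\tag{3}
$$

The support function $h(\theta)$ of $K$ is even and has period $2\pi/3$. It equals $1/2-c\cos\theta$ on $[0,\psi_0]$, and it increases on $[\psi_0,\pi/3]$.

### B. Nonoverlap conditions

Since $K$ has a mirror symmetry, every congruent copy has the form $x_i+e^{\mathrm i\theta_i}K$. For two particles, put $\ell_{ij}=|x_j-x_i|$ and define $\alpha_{ij}\in(-\pi/3,\pi/3]$ by
$$
\alpha_{ij}\equiv\theta_i-\arg(x_j-x_i)\pmod{2\pi/3}.
$$
We also define
$$
D(\alpha,\beta)=\sqrt{1-c^2(\sin\alpha+\sin\beta)^2}-c(\cos\alpha+\cos\beta).\tag{4}
$$
Throughout, the constants implied by $O(\cdot)$ are absolute.

**Lemma 2.** Write $\ell=\ell_{ij}$, $\alpha=\alpha_{ij}$ and $\beta=\alpha_{ji}$.

(a) If $|\ell+ce^{\mathrm i\alpha}+ce^{\mathrm i\beta}|\ge1$, the particles do not overlap. Here $\alpha$ and $\beta$ may be changed by multiples of $2\pi/3$.

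(b) If $c$ is small enough and the particles do not overlap, then
$$
\ell\ge1-c(\cos\alpha+\cos\beta)-O(c^{3/2}).
$$

(c) If in addition $|\alpha|,|\beta|\le\pi/4$, then $\ell\ge D(\alpha,\beta)$.

*Proof.* Take $x_i=0$ and $x_j=\ell$. The particles lie in the disks of unit diameter centered at $-ce^{\mathrm i\alpha}$ and $\ell+ce^{\mathrm i\beta}$, which proves (a).

For (b) and (c) we may assume $\ell\le1$. A separating line with normal $e^{\mathrm i\psi}$ gives
$$
\ell\cos\psi\ge h(\alpha-\psi)+h(\beta-\psi)\ge1-2c,
$$
so $\psi=O(c^{1/2})$.

Let $f(\theta)=\max_m\cos(\theta+2\pi m/3)$, which is a 1-Lipschitz function. Since $\pi/3-\psi_0=O(c)$, we have $h\ge1/2-cf-O(c^2)$, and (b) follows.

Under the hypothesis of (c), both $\alpha-\psi$ and $\beta-\psi$ lie in $[-\psi_0,\psi_0]$. The separation inequality then reads
$$
\operatorname{Re}\left[e^{-\mathrm i\psi}\left(\ell+ce^{\mathrm i\alpha}+ce^{\mathrm i\beta}\right)\right]\ge1 .
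$$
Hence $|\ell+ce^{\mathrm i\alpha}+ce^{\mathrm i\beta}|\ge1$, which is equivalent to $\ell\ge D(\alpha,\beta)$. ∎

## V. Results

### A. A packing with a three-particle basis

Let
$$
\xi=\frac{c}{\sqrt3-c+\sqrt{3-2\sqrt3\,c-3c^2}},\qquad \zeta=\tfrac12+\xi.\tag{5}
$$
Then $0<\xi<1/2$, and $\xi$ is the smaller root of
$$
(1-\sqrt3\,c\,\xi)^2+c^2(1+\xi)^2=1.\tag{6}
$$
Define
$$
\gamma=\arcsin\zeta-\frac\pi6\in\left(0,\frac\pi3\right),\qquad
d=1-c\left(\sqrt3\,\zeta+\sqrt{1-\zeta^2}\right)=1-2c\cos\left(\frac\pi6-\gamma\right).\tag{7}
$$

Place a particle at each point $d(m+n\omega)$, with $m,n\in\mathbb Z$, and assign it to the class $m+n$ modulo 3. Give the particles of classes 0, 1 and 2 the orientations
$$
\frac\pi6,\qquad-\frac\pi6+\gamma,\qquad-\frac\pi6-\gamma,\tag{8}
$$
respectively. We denote this arrangement by $\mathcal P_3$. Each particle of class 0 is surrounded by six others, which are twisted alternately by $+\gamma$ and $-\gamma$.

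**Theorem 1.** For $1/4\le k<1$, the arrangement $\mathcal P_3$ is a periodic packing with a three-particle basis and no point of inversion. Its density is
$$
\phi_3(k)=\frac{\sqrt3}{2d^2}\left[\frac\pi3-\arcsin(\sqrt3\,c)-\sqrt3\,kc\right].\tag{9}
$$

*Proof.* A step in one of the directions $1,\omega,\omega^2$ raises the class by one. For the steps $0\to1$, $1\to2$ and $2\to0$, the pair $(\alpha_{ij},\alpha_{ji})$ is, modulo $2\pi/3$,
$$
\left(\tfrac\pi6,\ \tfrac\pi6+\gamma\right),\qquad
\left(-\tfrac\pi6+\gamma,\ \tfrac\pi6-\gamma\right),\qquad
\left(-\tfrac\pi6-\gamma,\ -\tfrac\pi6\right).\tag{10}
$$
For the second pair, $d+ce^{\mathrm i\alpha}+ce^{\mathrm i\beta}=1$ by Eq. (7). For the first pair,
$$
d+ce^{\mathrm i\alpha}+ce^{\mathrm i\beta}=1-\sqrt3\,c\,\xi+\mathrm i\,c(1+\xi),
$$
which has modulus 1 by Eq. (6). The third pair gives the complex conjugate. By Lemma 2(a), nearest neighbors do not overlap.

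All other centers are at least $\sqrt3d$ apart. For $k\ge1/4$,
$$
d\ge1-2c\ge k/2+3k^2/8\ge k/\sqrt3,
$$
so the circumscribed disks of such particles do not overlap.

The density is $2a_1/(\sqrt3d^2)$, which is Eq. (9). Finally, an inversion would turn the orientation $\pi/6$ into $-\pi/6$ modulo $2\pi/3$, and this orientation does not occur in (8). ∎

Table I compares $\phi_3$ with the earlier values. The new packing is denser at every $k\ge1/2$ for which Ref. [1] lists a density. It does not improve the double lattice at $k=0.4$, where $\phi_3\approx0.913$.

**Table I.** Rounded values of the closed formulas (2), (5), (7) and (9), and the putative maximal densities printed in Ref. [1]. The earlier value at $k=0.65$ comes from a figure caption in Ref. [1]. The one at $k=0.5$ coincides with the entry there for $k=0.4$ and is quoted as printed.

| $k$ | $c$ | $\xi$ | $d$ | $\phi_3$ | Ref. [1] |
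|---|---|---|---|---|---|
| 0.5 | 0.325694 | 0.122775 | 0.393858 | **0.92548** | 0.922458 |
| $1/\sqrt3$ | 0.288675 | 0.104356 | 0.467830 | **0.92957** | not listed |
| 0.6 | 0.277200 | 0.099003 | 0.490437 | **0.93011** | 0.927362 |
| 0.65 | 0.250757 | 0.087217 | 0.541988 | **0.93044** | 0.928473 |
| 0.7 | 0.222649 | 0.075433 | 0.595997 | **0.92975** | 0.928415 |
| 0.8 | 0.160555 | 0.051628 | 0.712680 | **0.92572** | 0.925249 |
| 0.9 | 0.088249 | 0.026921 | 0.844455 | **0.91834** | 0.918262 |

For the Reuleaux triangle, $\xi=(5-\sqrt{21})/4$ and
$$
\phi_3=\frac{16(\pi-\sqrt3)}{\sqrt3\left(1+\sqrt{21}-\sqrt{(14\sqrt{21}-54)/3}\,\right)^2}=0.92956\ldots
$$
This exceeds the value $0.92288\ldots$ conjectured in Ref. [8], as well as the entries of Ref. [1] on either side of $k=1/\sqrt3$.

### B. Optimality near the disk

**Theorem 2.** There are constants $k_0<1$ and $\kappa>0$ such that the following statements hold for $k_0<k<1$.

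(i) Every packing of congruent copies of $K$ has density at most $\phi_3(k)$.

(ii) Every periodic packing of density $\phi_3(k)$ is congruent to $\mathcal P_3$.

(iii) If $N$ is not a multiple of 3, every periodic packing with an $N$-particle basis has density at most $\phi_3(k)-\kappa(1-k)^3/N$.

Part (iii) shows that, in this range, no packing with a two-, four- or eight-particle basis is optimal.

The proof works through three orders in $c$. At order $c$, each particle in a nearly triangular arrangement is confined to one of two orientations. At order $c^2$, neighbors prefer opposite orientations, which is impossible on all three sides of a triangle. At order $c^3$, small rotations select $\mathcal P_3$ from the many states that remain.

From now on $c$ is sufficiently small. The Appendix shows that
$$
\gamma=O(c),\qquad d=1-\sqrt3\,c-\frac{c^2}3-\frac{2\sqrt3}{27}c^3+O(c^4).\tag{11}
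$$

Fix a periodic packing. Its centers are at least $1-2c\ge0.995$ apart, so we can triangulate them as in Sec. III. Let $A_0=\sqrt3d^2/4$. The *excess* of a triangle $T$ of area $A(T)$ is
$$
E(T)=\frac{2\sqrt3}{d}\times
\begin{cases}
A(T)-A_0,&\text{if $T$ has no auxiliary vertex},\\[2pt]
A(T)-\tfrac56A_0,&\text{otherwise.}
\end{cases}
$$
There are $2(N+M)$ triangles, and at most $11M$ of them have an auxiliary vertex. Hence
$$
\frac{2\sqrt3}{d}\left[\operatorname{Area}(F)-2NA_0\right]\ge\sum_TE(T).\tag{12}
$$
Since $\phi_3=a_1/(2A_0)$, part (i) will follow if the right side is nonnegative.

Call $T$ *tight* if $E(T)<c^{5/2}$, and *loose* otherwise. By Lemma 1, every triangle with an auxiliary vertex is loose.

For an edge joining particles $i$ and $j$, let $\sigma_{ij}=\pm1$ be the sign of $\alpha_{ij}$ (taken as $+1$ at zero), and put
$$
u_{ij}=|\alpha_{ij}|-\pi/6,\qquad z_{ij}=\ell_{ij}-D(\alpha_{ij},\alpha_{ji}).
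$$
The edge is *frustrated* if $\sigma_{ij}\ne\sigma_{ji}$. None of these quantities depends on the triangle in which the edge is viewed.

### C. Single triangles

**Lemma 3.** Let $T$ be tight.

(a) Its sides are $d+O(c^{7/4})$ and its angles are $\pi/3+O(c^{7/4})$. On each side, $u_{ij}=O(c^{3/4})$ and $0\le z_{ij}=O(c^{5/2})$. At a vertex $i$ with sides $ij$ and $il$,
$$
\sigma_{il}=-\sigma_{ij},\qquad u_{ij}+u_{il}=O(c^{7/4}).
$$

(b) Exactly one side is frustrated. We call it the *base*, and we call the opposite vertex the *apex*.

(c) List the vertices counterclockwise as $p,q,a$, with apex $a$. Define
$$
\tau(T)=\sqrt3\,c\,\sigma_{pq}\,(\ell_{pq}-d),
$$
and give the three corners the nonnegative *costs*
$$
g_a=\left(\frac{u_{ap}}c\right)^2,\qquad
g_p=\left(\frac{u_{pq}}c+\frac12\right)^2,\qquad
g_q=\left(\frac{u_{qp}}c+\frac12\right)^2 .
$$
Then
$$
E(T)+\tau(T)\ge\frac{\sqrt3}2c^3\left(g_a+g_p+g_q-\frac1{18}\right)-O(c^{13/4}).\tag{13}
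$$

*Proof.* We sharpen the estimates in four steps.

*Step 1: the shape.* The sides are at least $1-2c$, and $A(T)\le\sqrt3/4+O(c^{5/2})$. The largest angle $\theta$ lies in $[\pi/3,2\pi/3-\kappa_0]$. On this interval, $\sin\theta-\sqrt3/2$ is at least a fixed positive multiple of $\theta-\pi/3$.

The area is half the product of $\sin\theta$ and the two adjacent sides. It follows that $\theta=\pi/3+O(c)$ and that these sides are $1+O(c)$. So all sides are $1+O(c)$, and the angle at each vertex $i$ is $\pi/3+\eta_i$ with $\eta_i=O(c)$.

Expanding the area about the equilateral triangle of side $d$ gives
$$
E(T)=\sum_e(\ell_e-d)+O\Big(\sum_e(\ell_e-d)^2\Big),\tag{14}
$$
where $e$ runs over the three sides. In particular, $\sum_e\ell_e\le3-3\sqrt3c+O(c^2)$.

*Step 2: the orientations.* If $i,j,l$ are in counterclockwise order, then
$$
\alpha_{il}\equiv\alpha_{ij}-\pi/3-\eta_i\pmod{2\pi/3}.\tag{15}
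$$
Thus $|\alpha_{il}|=\pi/3-|\alpha_{ij}|+O(c)$, and
$$
\cos\alpha_{ij}+\cos\alpha_{il}=\sqrt3\cos u_{ij}+O(c).
$$
Sum Lemma 2(b) over the three sides and compare with the bound on $\sum_e\ell_e$ from Step 1. This gives $1-\cos u_{ij}=O(c^{1/2})$ at each corner.

Let $U$ be the largest of the six numbers $|u_{ij}|$. We have shown that $U=O(c^{1/4})$. Lemma 2(c) therefore applies and gives $z_e\ge0$. Put $Z=\sum_ez_e$, so that $Z=O(c)$.

Write $\chi_i=\sigma_{ij}$, where $j$ follows $i$ counterclockwise. Equation (15) now yields
$$
\sigma_{il}=-\chi_i,\qquad u_{ij}+u_{il}=\chi_i\eta_i.\tag{16}
$$
A side $ij$ is thus frustrated exactly when $\chi_i=\chi_j$. Consequently, the number $n$ of unfrustrated sides is 0 or 2.

*Step 3: expansion of the excess.* For a side $ij$, put $u=u_{ij}$ and $u'=u_{ji}$. Let $\epsilon=0$ if the side is frustrated and $\epsilon=1$ otherwise. Taylor expansion of Eq. (4) gives
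$$
\begin{aligned}
D={}&1-\sqrt3c+\frac c2(u+u')+\frac{\sqrt3c}4(u^2+u'^2)\\
&-\frac{\epsilon c^2}2\left[1+\sqrt3(u+u')\right]+O(cU^3+c^2U^2+c^4).
\end{aligned}
$$
It follows that
$$
\ell_e-d=O(Z+cU+c^2),\qquad\eta_i=O(Z+cU+c^2).\tag{17}
$$
Summing over the sides and using Eqs. (11), (14) and (16), we obtain
$$
\begin{aligned}
E(T)={}&Z+\frac c2\sum_i\chi_i\eta_i+\frac{\sqrt3c}4\sum u^2+\left(1-\frac n2\right)c^2\\
&-\frac{\sqrt3c^2}2{\sum}'u+\frac{2\sqrt3}9c^3+O(cU^3+c^2U^2+c^4+Z^2).
\end{aligned}\tag{18}
$$
Here $\sum u^2$ runs over all six $u_{ij}$, while $\sum'u$ runs over those on unfrustrated sides.

By Eq. (17), the second and fifth terms are $O(cZ+c^2U+c^3)$. A term $O(c^2U)$ is at most $cU^2/10+O(c^3)$ in absolute value. Since $Z=O(c)$ and $U=O(c^{1/4})$, we conclude that
$$
E(T)\ge\frac Z2+\frac c4U^2+\left(1-\frac n2\right)c^2-O(c^3).\tag{19}
$$
Tightness now forces $n=2$, $U=O(c^{3/4})$ and $Z=O(c^{5/2})$. Together with Eqs. (16) and (17), this proves (a) and (b).

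*Step 4: the third-order terms.* By Eq. (19) and tightness, $E(T)=O(c^{5/2})$. Equation (14) then gives $\sum_e(\ell_e-d)=O(c^{5/2})$. The law of cosines yields
$$
\eta_a=\frac{2\ell_{pq}-\ell_{ap}-\ell_{aq}}{\sqrt3\,d}+O(c^{7/2})=\sqrt3(\ell_{pq}-d)+O(c^{5/2}).
$$
We have $\chi_p=\chi_q=-\chi_a=\sigma_{pq}$ and $\eta_p+\eta_q=-\eta_a$. Hence
$$
\frac c2\sum_i\chi_i\eta_i=-c\,\sigma_{pq}\,\eta_a=-\tau(T)+O(c^{7/2}).
$$

Put $t_a=u_{ap}/c$, $t_p=u_{pq}/c$ and $t_q=u_{qp}/c$. By part (a),
$$
\sum u^2=2c^2(t_a^2+t_p^2+t_q^2)+O(c^{5/2}),\qquad
{\sum}'u=-c(t_p+t_q)+O(c^{7/4}).
$$
Equation (18) becomes
$$
E(T)+\tau(T)=Z+\frac{\sqrt3}2c^3\left(t_a^2+t_p^2+t_q^2+t_p+t_q+\frac49\right)+O(c^{13/4}).
$$
Completing the squares and dropping $Z\ge0$ gives Eq. (13). ∎

The terms $\tau$ nearly cancel in the total. If two tight triangles share a frustrated edge, it is the base of both, and they traverse it in opposite directions. Since $\sigma_{qp}=-\sigma_{pq}$, their values of $\tau$ are opposite. Each remaining term is $O(c^{11/4})$ and belongs to a triangle adjacent to a loose one. Denoting the set of loose triangles by $\mathcal L$, we have
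$$
\sum_{T\ \mathrm{tight}}\tau(T)=O(c^{11/4})\,|\mathcal L|.\tag{20}
$$

### D. Hexagonal cells

Call a vertex *inner* if all triangles around it are tight. By Lemma 3(a), an inner vertex has degree six. A *star* is an inner vertex that lies on no frustrated edge. A star is the apex of its six triangles, and their union is its *cell*. Cells of different stars have no triangle in common.

In $\mathcal P_3$, the particles of class 0 are stars and their cells tile the plane. We call a class-0 particle of $\mathcal P_3$ together with its six neighbors the *standard configuration*. Because $\mathcal P_3$ will attain equality, the estimate for cells must be free of error terms.

**Lemma 4.** For the cell $H$ of any star,
$$
\Phi:=\sum_{T\subset H}\left[E(T)+\tau(T)\right]\ge0 .
$$
Equality holds only if the seven particles are congruent, as a configuration, to the standard one.

*Proof.* Put the star $o$ at the origin. The signs at $o$ alternate, so we can number its neighbors counterclockwise by $m\in\mathbb Z/6$ in such a way that $\sigma_{om}=(-1)^m$. Then
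$$
\sigma_{mo}=(-1)^m,\qquad\sigma_{m,m\pm1}=-(-1)^m,
$$
as in the standard configuration, where $x_m=de^{\mathrm im\pi/3}$. It follows that
$$
\Phi=\frac{2\sqrt3}d\left[\operatorname{Area}(H)-6A_0\right]-\sqrt3\,c\sum_m(-1)^m(\ell_{m,m+1}-d).
$$

We regard $\Phi$ and the twelve gaps $z_e$ as smooth functions of the six positions and the seven orientations. By Eq. (10), they all vanish at the standard configuration. Consider
$$
L=\Phi-\sum_e\lambda_ez_e,
$$
where $\lambda_e=\lambda_0$ on the six spokes $om$, and $\lambda_e=\lambda_+$ or $\lambda_-$ on the rim edge $(m,m+1)$ according as $m$ is even or odd.

*Choice of the multipliers.* Let $G$ be the group of order six generated by the rotation through $2\pi/3$ and the reflection in the line $\arg x=\pi/6$. These relabel the neighbors by $m\mapsto m+2$ and $m\mapsto1-m$, respectively. The group $G$ fixes the standard configuration and leaves $L$ invariant. The gradient of $L$ at that configuration therefore vanishes as soon as it vanishes on $G$-invariant displacements.

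The group permutes the six neighbors simply transitively, and its reflections reverse a rotation of the central particle. So the invariant displacements form a space of dimension three, spanned by the following motions.

1. *Dilate the hexagon of centers so that each edge grows at unit rate.* Then $\dot\Phi=18$ and every $\dot z_e=1$.

2. *Move $x_m$ to $x_me^{\mathrm i(-1)^ms}$, keeping the orientations fixed.* The area is stationary, so $\dot\Phi=O(c)$. On the spokes $\dot z_e=O(c)$, and on the rim edge $(m,m+1)$ we have $\dot z_e=-(-1)^m\sqrt3+O(c)$.

3. *Rotate particle $m$ about its center by $(-1)^ms$.* Then $\dot\Phi=0$. On the spokes $\dot z_e=-c/2+O(c^2)$, and on the rim $\dot z_e=c+O(c^2)$.

After the third equation is divided by $c$, the conditions $\dot L=0$ form a linear system whose coefficients and right sides differ by $O(c)$ from those of
$$
2\lambda_0+\lambda_++\lambda_-=6,\qquad\lambda_+-\lambda_-=0,\qquad\lambda_0-\lambda_+-\lambda_-=0 .
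$$
This system is nonsingular. Hence there are multipliers
$$
\lambda_0=2+O(c),\qquad\lambda_\pm=1+O(c)
$$
for which the gradient of $L$ vanishes exactly at the standard configuration.

*The second variation.* Rotate the given configuration so that $x_0$ lies on the positive real axis. Let $y$ and $\vartheta$ be the vectors of deviations of the positions and orientations from their standard values. Let $Z$ now be the sum of the twelve gaps. Lemma 3(a) gives
$$
y=O(c^{7/4}),\qquad\vartheta=O(c^{3/4}),\qquad0\le Z=O(c^{5/2}).
$$

The edge lengths determine the positions smoothly, so $|y|=O(\max_e|\ell_e-d|)$. The first derivatives of $D$ are $O(c)$, so $\ell_e-d=z_e+O(c|\vartheta|+c|y|)$. Combining these estimates,
$$
|y|=O(Z+c|\vartheta|).\tag{21}
$$

On the segment joining the standard and the given configurations, the second derivatives of $L$ in the positions are $O(1)$, and the mixed position–orientation derivatives are $O(c)$. The orientations enter $L$ only through $\sum_e\lambda_eD$, and
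$$
\partial_\alpha^2D=c\cos\alpha+O(c^2),\qquad\partial_\alpha\partial_\beta D=O(c^2).
$$
Each particle lies on at least three edges, with $\lambda_e\ge3/4$ and $|\alpha|\le\pi/4$. So the Hessian of $L$ in the orientations is at least $c$ times the identity.

Taylor's theorem and Eq. (21) now give
$$
L\ge\frac c2|\vartheta|^2-O(c|\vartheta||y|+|y|^2)\ge\frac c2|\vartheta|^2-O(c^2|\vartheta|^2+Z^2).
$$
Therefore
$$
\Phi=L+\sum_e\lambda_ez_e\ge\frac Z2+\frac c4|\vartheta|^2\ge0 .
$$
Equality forces $Z=0$ and $\vartheta=0$, and then $y=0$ by Eq. (21). ∎

### E. Triangles outside the cells

Let $\mathcal R$ be the set of tight triangles whose apex is not a star. Equation (13) has a deficit of $1/18$ per triangle. We show that in $\mathcal R$ the corner costs supply essentially $1/12$ per triangle, which more than covers it.

**Lemma 5.**
$$
\sum_{T\in\mathcal R}\left[E(T)+\tau(T)\right]\ge\frac{c^3}{50}|\mathcal R|-O(c^3)\,|\mathcal L|.
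$$

*Proof.* Let $\mathcal R_1\subset\mathcal R$ consist of the triangles whose apex is inner. Any other triangle of $\mathcal R$ has its apex on a loose triangle, so Lemma 1 gives $|\mathcal R\setminus\mathcal R_1|\le33|\mathcal L|$.

Let $i$ be an inner vertex that is not a star. A triangle at $i$ has apex $i$ exactly when neither of its sides at $i$ is frustrated. Divide the triangles with apex $i$ into maximal *runs* of consecutive triangles around $i$. Since $i$ lies on a frustrated edge, each run has length $\nu\le4$. It is flanked by two distinct tight triangles, each having $i$ as an endpoint of its base.

Both flanking triangles belong to $\mathcal R$. To see this, let $ia$ be the edge that a flanking triangle shares with the run. This edge is not frustrated, so $a$ is the apex of the flanking triangle. But $a$ is also an endpoint of the base of the adjacent triangle in the run. Thus $a$ lies on a frustrated edge and is not a star.

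Assign to the run its $\nu$ corners at $i$ and the two flanking corners at $i$. No corner is assigned twice. An apex corner belongs to a single run, and a base corner can flank a run only across its one unfrustrated side.

By Lemma 3(a), there is a number $t\ge0$, with $t=O(c^{-1/4})$, such that $|u_{ij}|/c=t+O(c^{3/4})$ on all six edges at $i$. The assigned corners therefore have total cost at least
$$
\nu t^2+2\left(\tfrac12-t\right)^2-O(c^{1/2})\ \ge\ \frac{\nu}{2(\nu+2)}-O(c^{1/2})\ \ge\ \frac\nu{12}-O(c^{1/2}).
$$

The runs partition $\mathcal R_1$, and all unassigned costs are nonnegative. Summing Eq. (13) over $\mathcal R$, we find
$$
\sum_{T\in\mathcal R}\left[E(T)+\tau(T)\right]\ge\frac{\sqrt3}2c^3\left(\frac{|\mathcal R_1|}{12}-\frac{|\mathcal R|}{18}\right)-O(c^{13/4})|\mathcal R|.
$$
The lemma follows because $|\mathcal R_1|\ge|\mathcal R|-33|\mathcal L|$ and $\sqrt3/72>1/50$. ∎

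### F. Proof of Theorem 2

Every triangle is loose, belongs to $\mathcal R$, or lies in exactly one cell. Each loose triangle has excess at least $c^{5/2}$, which dominates the errors $O(c^{11/4})$ in Eq. (20) and $O(c^3)$ in Lemma 5. Equation (12) therefore gives, for all sufficiently small $c$,
$$
\frac{2\sqrt3}d\left[\operatorname{Area}(F)-2NA_0\right]\ \ge\ \sum_H\Phi(H)+\frac{c^3}{50}|\mathcal R|+\frac{c^{5/2}}2|\mathcal L|.\tag{22}
$$
The threshold on $c$ does not depend on the packing or on $N$.

By Lemma 4, the right side is nonnegative. This proves (i) for periodic packings, and hence for all packings by Sec. II.

Suppose that a periodic packing has density $\phi_3$. Then $\mathcal R$ and $\mathcal L$ are empty and every cell is standard, so the cells form the regular hexagonal tiling. A given hexagon carries exactly two standard configurations. They differ by a rotation through $\pi/3$ and are distinguished by the sign $\sigma_{mo}$ of any one rim particle. Adjacent cells share two particles, so one cell determines all the others. The packing is therefore congruent to $\mathcal P_3$, which proves (ii).

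Finally, if $\mathcal R$ and $\mathcal L$ are empty, there are no auxiliary points and the $2N$ triangles fall into groups of six. In that case $N$ is a multiple of 3. For any other $N$, the right side of Eq. (22) is at least $c^3/50$. Equation (1) and the relation $1-k=c+O(c^2)$ then give (iii). ∎

## VI. Conclusions and Future Work

We have constructed a packing of convex curved triangles that improves on the putative maximal densities of Ref. [1] at every listed $k\ge1/2$. For $k_0<k<1$, we have shown that Eq. (9) is the exact maximal density among all packings.

In this range, two features of the structure proposed in Ref. [1] fail. The optimal basis has three particles rather than four, and it is not centrally symmetric. Centrally symmetric units are a useful guide to dense packings of particles without central symmetry [4,13], but they can miss the optimum even for strictly convex particles arbitrarily close to a disk. Theorem 2(iii) also shows that, for these particles, a search confined to bases of size $2^j$ can never find the optimum.

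We have not computed $k_0$, and the proof is not claimed to reach the curvatures in Table I. Those entries are rigorous lower bounds on the maximal density, not proven maxima. It would be of interest to decide whether $\mathcal P_3$ remains optimal down to the Reuleaux triangle, perhaps by combining the cells used here with interval arithmetic as in Ref. [6]. The small-$k$ regime, and the crosses and moon-like shapes of Ref. [1], are not addressed here.

## Appendix: Expansion of the lattice spacing

Equation (6) is equivalent to $4c\xi^2-2(\sqrt3-c)\xi+c=0$, so
$$
\xi=\frac c{2\sqrt3}+\frac{c^2}6+O(c^3).
$$
In particular, $\gamma=O(c)$. With $\zeta=1/2+\xi$, we have
$$
\sqrt3\,\zeta+\sqrt{1-\zeta^2}=\sqrt3+\frac2{\sqrt3}\xi-\frac4{3\sqrt3}\xi^2+O(\xi^3)=\sqrt3+\frac c3+\frac{2\sqrt3}{27}c^2+O(c^3).
$$
Substitution in Eq. (7) gives Eq. (11).
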